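\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Complete surfaces and quasiconformal Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Nicks described normal families of quasiregular mappings by a H\"older condition, and used it to produce Yosida mappings by rescaling. We carry this method over to Gauss maps and prove that a complete surface in $\R^3$ with quasiconformal Gauss map is a plane if its normals lie in a closed hemisphere. This was known for entire graphs, by work of Simon, and for surfaces of bounded curvature, by work of Fern\'andez, G\'alvez and Mira. We also show that no larger cap can replace the hemisphere for all dilatations, and that Osserman's density theorem for minimal surfaces has no quasiconformal version: for every $K>1$ there is a complete non-planar surface whose Gauss map is $K$-quasiconformal and omits an open set.
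\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Gauss map of a minimal surface in $\R^3$ is anticonformal, and much of the global theory of these surfaces is a form of value distribution theory. Bernstein's Theorem, that an entire minimal graph is a plane, plays the part of Liouville's Theorem. Osserman \cite{O1} proved that the normals to any complete non-planar minimal surface are dense in the sphere. Xavier \cite{Xavier} showed that at most six directions can be omitted, and Fujimoto \cite{Fujimoto} obtained the sharp number four.

The theorems of Liouville and Picard hold for quasiregular mappings of the plane, so one may hope for the same geometric results when the Gauss map merely has bounded distortion. This means that the ratio of the principal curvatures has a fixed sign and is bounded away from $0$ and $\infty$. Following tradition, we then say that the Gauss map is quasiconformal, although it need not be injective. If the sign is negative, the surface is called quasiminimal. Examples include affine images of minimal surfaces and the extremals of the parametric variational problems studied by Jenkins \cite{Jenkins}. We refer to \cite[Appendix 2]{O2} for the early history.

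In 1977, Simon \cite{Simon} answered a question of Osserman by proving that an entire graph with quasiconformal Gauss map is a plane. This leaves two questions about complete surfaces with quasiconformal Gauss map.
\begin{enumerate}[(A)]
\item Must such a surface be a plane if its normals lie in a hemisphere?
\item Must it be a plane if its normals omit a non-empty open set?
\end{enumerate}
The closest earlier work is that of Fern\'andez, G\'alvez and Mira \cite{FGM}. They answered (A) positively under the extra assumption that the second fundamental form is bounded, and deduced a Bernstein theorem for uniformly elliptic Weingarten multigraphs. As far as we know, both questions have remained open in general. We show that the answer to (A) is yes, and that the answer to (B) is no, even if the distortion is arbitrarily close to $1$.

For minimal surfaces, a curvature bound can be arranged by rescaling at points of large curvature, see Ros \cite{Ros}. This relies on $C^2$ compactness, which is not available here. The curvature of a quasiminimal surface can be very large on a piece which is $C^1$-close to a plane, and so the rescaled limit may be flat.

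The same difficulty arises for quasiregular mappings, whose normality is not detected by the size of the derivative. Extending the Lipschitz criterion of Beardon and Minda \cite{BM}, Fletcher and Nicks \cite{FN} showed that normality is equivalent to a locally uniform H\"older condition, with respect to metrics that can be chosen to suit the problem. They also showed that a mapping which is not uniformly continuous can be rescaled to a non-constant Yosida mapping, that is, to one which is globally H\"older continuous. Earlier rescaling results of this kind are due to Miniowitz \cite{Min} and to Bonk and Heinonen \cite{BH}. Our answer to (A) uses both parts of the method of \cite{FN}.

\subsection{Outline of the paper}

In section 2, we define Yosida surfaces to be the complete surfaces whose Gauss map is uniformly continuous. Theorem \ref{thm:rescale} produces a non-planar Yosida surface from any sequence of surfaces for which a scale-invariant H\"older estimate fails. The limit need not be $C^2$, so the results of \cite{FGM} and \cite{Simon} do not apply to it as they stand.

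Section 3 concerns Gauss maps into a hemisphere. On a Yosida surface, the H\"older criterion shows that the oscillation of the normal is controlled by its distance from the equator. We deduce that the surface is a graph over a convex domain, that it has quadratic area growth, and finally that it is a plane. This leads to our first main result, Theorem \ref{thm:hemisphere}, which answers (A). It also gives an interior H\"older estimate for the normal, with no hypothesis on area, topology or embeddedness, and it allows the normal to go slightly beyond the hemisphere.

In section 4, we prove our second main result, Theorem \ref{thm:example}, which answers (B). For each $K>1$, we construct a smooth complete non-planar $K$-quasiminimal surface of bounded curvature whose normals omit a spherical cap. It is assembled from infinitely many minimal pieces arranged along a tree.

In section 5, we combine the two results. Theorem \ref{thm:caps} states that the largest radius of a cap that can be omitted with distortion $K>1$ lies strictly between $0$ and $\pi/2$, and that it tends to these values as $K\to1$ and $K\to\infty$ respectively.

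\section{The Fletcher and Nicks viewpoint for Gauss maps}

{\bf Notation:} We write $D(x,r)$ for a disk in the plane and $e_1,e_2,e_3$ for the standard basis of $\R^3$. On a surface, $d$ is the intrinsic distance, $B(p,r)$ is an intrinsic ball and $dA$ is the area element. The norm of a linear map is the operator norm. In sections 2 and 3, $C$ and $c$ are positive constants which depend only on $K$ and may change from line to line.

\subsection{Preliminaries}

We allow a planar quasiregular mapping either to preserve or to reverse orientation. The following facts will be used, see \cite{Rickman} and \cite[Lemma 2]{Min}. A non-constant quasiregular mapping is discrete and open. A locally uniform limit of $K$-quasiregular mappings is $K$-quasiregular and, by Hurwitz's Theorem, it is either constant or omits every value that they all omit. If $g:D(0,r)\to\C$ is $K$-quasiregular and $|g|\le1$ then, by \cite[Theorem III.1.11]{Rickman},
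\begin{equation}\label{eq:rickman}
|g(y)-g(0)|\le C(|y|/r)^{1/K}.
\end{equation}

We need the criterion of Fletcher and Nicks in the following case.

\begin{theorem}[\cite{FN}, Theorem 3.7 and Proposition 2.6]\label{thm:FN}
A family of $K$-quasiregular mappings from a plane domain $U$ into $\C$ is relatively compact in $C(U,\C)$ if and only if it is bounded at one point and uniformly H\"older continuous, with exponent $1/K$, on each compact subset of $U$.
\end{theorem}

\begin{corollary}\label{cor:halfplane}
If $g:D(0,2)\to\C$ is $K$-quasiregular and $\Im g>0$, then
\[ |g(y)-g(0)|\le C\,\Im g(0)\,|y|^{1/K}\quad\text{for }|y|\le1 .\]
\end{corollary}

\begin{proof}
The mappings $(g-\Re g(0))/\Im g(0)$ omit a closed half-plane, so they form a normal family by \cite[Theorem 4]{Min}. They send $0$ to $i$, so by Hurwitz's Theorem their limits omit $\infty$. Now apply Theorem \ref{thm:FN}.
\end{proof}

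\subsection{Yosida surfaces}

By a {\it surface} we mean a connected oriented $2$-manifold $\Sigma$ without boundary, with a $C^1$ immersion $X:\Sigma\to\R^3$ which is locally the graph of a function in $C^1\cap W^{2,2}$. Every $C^2$ immersion is of this kind. The Gauss map $N:\Sigma\to S^2$ is continuous and lies in $W^{1,2}_{loc}$. Almost everywhere, $dN$ is a symmetric endomorphism of the tangent plane, whose eigenvalues are the principal curvatures.

\begin{definition}
Let $K\geq1$. We call $\Sigma$ a {\it $K$-surface} if either $|dN|^2\le K\det dN$ almost everywhere, or $|dN|^2\le -K\det dN$ almost everywhere. In the second case, $\Sigma$ is called {\it $K$-quasiminimal}.
\end{definition}

Thus a surface has quasiconformal Gauss map if it is a $K$-surface for some $K$. On the graph of a function $u$, the map $dN$ is a scalar multiple of $(I+Du\otimes Du)^{-1}D^2u$. If $|Du|\le s$, the dilatations of $N$ and $Du$ therefore differ by a factor of at most $1+s^2$.

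For $p\in\Sigma$, define
\[ r(p)=\sup\{r>0:\overline{B(p,r)}\text{ is compact and }\diam N(B(p,r))\le 1/10\}.\]
This function is positive, and it is either $1$-Lipschitz or identically infinite. Suppose $r<r(p)/2$. Lifting the radii of the disk $D(0,r)$ in the tangent plane at $p$, we find a neighbourhood $U$ with $B(p,r)\subset U\subset B(p,2r)$ which is the graph of a function $u$ on this disk, with $|Du|\le1/5$. We call this the {\it graph chart} of radius $r$ at $p$. On a $K$-surface, $Du$ is $2K$-quasiregular. From now on, let $\alpha=1/(2K)$. Then \eqref{eq:rickman} gives
\begin{equation}\label{eq:holder}
|N(q)-N(p)|\le C\left(\frac{d(p,q)}{r(p)}\right)^{\alpha}\quad\text{for all }p,q\in\Sigma .
\end{equation}
In particular, if $r(p)=\infty$ then $\Sigma$ is complete and $N$ is constant, so $\Sigma$ is a plane.

\begin{definition}
A $K$-surface is a {\it Yosida surface} if it is complete and its Gauss map is uniformly continuous.
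\end{definition}

Equivalently, $\inf r>0$. By \eqref{eq:holder}, the Gauss map is then globally H\"older continuous. The next result is the analogue for surfaces of the rescaling theorem in \cite[Section 5.3]{FN}.

\begin{theorem}\label{thm:rescale}
Let $\Sigma_j$ be $K_j$-surfaces with Gauss maps $N_j$, where $K_j\to K$. Suppose that $\overline{B(p_j,R_j)}\subset\Sigma_j$ is compact and $R_j/r(p_j)\to\infty$. Then there is a non-planar Yosida $K$-surface $\Sigma$ whose Gauss map omits every point that is omitted by $N_j$ for all large $j$. If the $\Sigma_j$ are quasiminimal, then so is $\Sigma$.
\end{theorem}

\begin{proof}
We may assume that $\det dN_j$ has the same sign for all $j$. Let $q_j$ maximize the function $(R_j-d(p_j,q))/r(q)$ over $\overline{B(p_j,R_j)}$, and let $M_j\to\infty$ be the maximum. After a translation and a dilation, which do not change the Gauss map, we have $X_j(q_j)=0$ and $r(q_j)=1$. The ball $\overline{B(q_j,M_j/2)}$ is then compact, and $r\geq1/2$ on it. Each of its points therefore has a graph chart of radius $1/5$, and by \eqref{eq:holder} the gradients in these charts are equicontinuous.

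The charts are uniformly bi-Lipschitz. Hence, for fixed $R$ and $\epsilon$, the number of $\epsilon$-balls needed to cover $B(q_j,R)$ stays bounded. By Gromov's compactness theorem \cite[Theorem 8.1.10]{BBI} and the Arzel\`a--Ascoli Theorem, along a subsequence $(\Sigma_j,q_j)$ converges to a complete length space $(\Sigma,q)$, and $X_j,N_j$ converge to maps $X,N$ on $\Sigma$. At each point of $\Sigma$, a subsequence of graph charts $u_j$ converges in $C^1$ to a function $u$. This gives a bi-Lipschitz chart for $\Sigma$, covering a ball of fixed radius, in which $X$ is the graph of $u$ and $N$ is its normal. So $X$ is a complete $C^1$ immersion with uniformly continuous Gauss map.

Given $s>0$, we have $|Du_j|\le s$ on a fixed smaller disk. There $Du_j$ is $K_j(1+s^2)$-quasiregular, so $Du$ is $K(1+s^2)$-quasiregular with the same orientation. Letting $s\to0$, we see that $\Sigma$ is a $K$-surface of the same sign as the $\Sigma_j$. Since $r(q_j)=1$, we have $\diam N_j(B(q_j,2))>1/10$. Thus $N$ is non-constant, and so it is not constant in any chart. The claim about omitted points follows from Hurwitz's Theorem.
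\end{proof}

\section{Gauss maps into a hemisphere}

The main result of this section is the following.

\begin{theorem}\label{thm:hemisphere}
For each $K\geq1$ there exist $\epsilon,C>0$ with the following property. If $\Sigma$ is a $K$-surface on which $\langle N,e_3\rangle\geq-\epsilon$, and $\overline{B(p,R)}$ is compact, then
\[ |N(q)-N(p)|\le C\left(\frac{d(p,q)}{R}\right)^{\alpha}\quad\text{for all }q\in\Sigma.\]
In particular, every complete surface with quasiconformal Gauss map whose normals lie in a closed hemisphere is a plane.
\end{theorem}

Rescaling reduces this to a statement about Yosida surfaces.

\begin{proposition}\label{prop:yosida}
A Yosida $K$-surface on which $\langle N,e_3\rangle\geq0$ is a plane.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hemisphere}]
By \eqref{eq:holder}, it is enough to find $\epsilon$ and $C$ for which the hypotheses imply $R\le Cr(p)$. If there are none, we obtain $K$-surfaces $\Sigma_j$ with $\langle N_j,e_3\rangle\geq-1/j$ and $R_j/r(p_j)\to\infty$. The surface given by Theorem \ref{thm:rescale} then contradicts Proposition \ref{prop:yosida}. For the last statement, rotate the surface and let $R\to\infty$.
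\end{proof}

For the rest of this section, we suppose that $\Sigma$ is a non-planar Yosida $K$-surface with $v:=\langle N,e_3\rangle\geq0$, and we aim for a contradiction. Subscripts on $X$ and $N$ now denote coordinates. Since $N$ is open, $v>0$. After a dilation, we may assume that $r>4$ everywhere.

\subsection{Oscillation near the equator}

\begin{lemma}\label{lem:harnack}
If $d(p,q)\le1$, then
\[ |N(q)-N(p)|\le C\,v(p)\,d(p,q)^{\alpha}\qquad\text{and}\qquad c\,v(p)\le v(q)\le C\,v(p).\]
\end{lemma}

\begin{proof}
After a rotation about $e_3$, we have $N_1(p)\le0$. In the graph chart of radius $2$ at $p$, the stereographic projection $g=(N_2+iv)/(1-N_1)$ is $2K$-quasiregular, with $\Im g>0$ and $\Im g(0)\le v(p)$. The inverse of stereographic projection is Lipschitz, so the first estimate follows from Corollary \ref{cor:halfplane}. It implies $v(q)\le Cv(p)$, and we may exchange $p$ and $q$.
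\end{proof}

The projection $\Pi=(X_1,X_2):\Sigma\to\R^2$ is a local diffeomorphism with Jacobian $v$, and $|d\Pi(\xi)|\geq v|\xi|$ for tangent vectors $\xi$. A {\it section} over $V\subset\R^2$ is a continuous map $s:V\to\Sigma$ such that $\Pi\circ s$ is the identity. Two sections over a connected set agree if they agree at a point, and a section over a compact set extends to a neighbourhood of it. Lifting radii and using Lemma \ref{lem:harnack}, we see that
\begin{equation}\label{eq:section}
\text{every $p\in\Sigma$ lies on a section over }D(\Pi(p),c\,v(p)).
\end{equation}

\subsection{Convexity}

We next show that $\Sigma$ is a graph. The idea of following the surface along a vertical limit comes from Hauswirth, Rosenberg and Spruck \cite{HRS}, and is also used in \cite{FGM}. Here Lemma \ref{lem:harnack} takes the place of a curvature bound.

\begin{lemma}\label{lem:edge}
Let $s$ be a section over an open triangle $T$, and let $I$ be an open edge of $T$. If $s$ extends to a neighbourhood of one point of $I$, then it extends to a neighbourhood of every point of $I$.
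\end{lemma}

\begin{proof}
Let $E$ be the set of points of $I$ near which $s$ does not extend. It is closed in $I$, and we show that it is open. By \eqref{eq:section}, if $b\in E$ then $v(s(x))\to0$ as $x\to b$ in $T$. Conversely, if this happens along one sequence tending to $b\in I$, then $b\in E$.

Choose coordinates so that the origin is a given point of $E$, the edge $I$ lies in $\{x_1=0\}$, and $T$ contains the half-disk $D^+=D(0,2\delta)\cap\{x_1>0\}$, where $0<\delta<1/4$. Set $p_t=s(t,0)$. As $t\to0^+$, Lemma \ref{lem:harnack} shows that both $v$ and the oscillation of $N$ tend to $0$ on $B(p_t,1)$.

We claim that $N_2(p_t)\to0$. Otherwise, along some sequence, $N(p_t)$ tends to a horizontal unit vector $e\ne\pm e_1$. Let $e'$ be the horizontal unit vector orthogonal to $e$ with positive first coordinate. Follow the level curve of $X_3$ from $p_t$ for length $\delta$, in the direction close to $e'$. Its unit tangent tends uniformly to $e'$, so its projection stays in $D^+$, and hence the curve lies in $s(D^+)$. Its endpoint then tends to $s(\delta e')$, where $v>0$. This is a contradiction.

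For small $t$, a neighbourhood of $p_t$ in $B(p_t,1)$ is therefore a graph $x_1=w_t(x_2,x_3)$ over the disk of radius $1/2$ centred at $(0,h(t))$, where $h(t)=X_3(p_t)$. Moreover, $\sup|Dw_t|\to0$ as $t\to0$. For $|a|<\delta$, let $q_t(a)$ be the point of this graph over $(a,h(t))$, and set
\[ \psi(t)=X_1(q_t(a))-t=w_t(a,h(t))-w_t(0,h(t)).\]
The functions $w_t$ for nearby values of $t$ agree on their common domain. Since $|h'(t)|\le1/v(p_t)$ and $Dw_t=-(N_2,N_3)/N_1$, Lemma \ref{lem:harnack} gives
\[ |\psi'(t)|\le|Dw_t(a,h(t))-Dw_t(0,h(t))|\,|h'(t)|\le C|a|^{\alpha}.\]
Choose $a_0\in(0,\delta)$ with $Ca_0^\alpha\le1/2$. As $\psi(t)\to0$ when $t\to0$, we obtain
\[ t/2\le X_1(q_t(a))\le 3t/2\quad\text{for }|a|\le a_0 .\]
So, for small $t$, the path $a\mapsto q_t(a)$ projects into $D^+$. It passes through $p_t$, and hence lies in $s(D^+)$. As $t\to0$, we have $\Pi(q_t(a))\to(0,a)$ and $v(q_t(a))\to0$. Thus $(0,a)\in E$ for $|a|\le a_0$.
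\end{proof}

\begin{lemma}\label{lem:convex}
The projection $\Pi$ is injective and $\Omega=\Pi(\Sigma)$ is convex.
\end{lemma}

\begin{proof}
Write $p\sim q$ if $p$ and $q$ lie on a section over the segment $[\Pi(p),\Pi(q)]$. We must show that this always holds. It holds when $q$ is near $p$, so by connectedness it is enough to prove that $\sim$ is transitive.

Suppose $o\sim p$ and $o\sim q$. If the three projections are collinear, then $p\sim q$ by the uniqueness of sections. Otherwise, let $T_1$ be the closed triangle that they span, and for $0<\theta\le1$ let $T_\theta$ be its image under the dilation by $\theta$ about $\Pi(o)$. Let $\theta^*>0$ be the supremum of those $\theta$ for which $o$ lies on a section over $T_\theta$. We obtain a section $s$ over $T_{\theta^*}$ with the edge opposite $\Pi(o)$ removed. On the other two edges, $s$ agrees with the given sections, so it extends near both endpoints of the removed edge. By Lemma \ref{lem:edge}, it extends to all of $T_{\theta^*}$, and hence to a neighbourhood. Therefore $\theta^*=1$ and $p\sim q$.
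\end{proof}

\subsection{Area growth}

We now identify $\Sigma$ with the graph of a function $u$ on $\Omega$, so that $dx=v\,dA$ and $v=(1+|Du|^2)^{-1/2}$. As in Simon's work \cite{Simon} on $C^2$ graphs, we combine an energy estimate with a bound on area.

\begin{lemma}\label{lem:energy}
If $\zeta$ is a Lipschitz function with compact support in $\Sigma$, then
\[ \int_\Sigma \zeta^2v^{-3/2}|dN|^2\,dA\le16K^2\int_\Sigma v^{1/2}|d\zeta|^2\,dA .\]
\end{lemma}

\begin{proof}
On the open upper hemisphere, consider the smooth form
\[ \beta=y_3^{-1/2}\,\frac{y_1\,dy_2-y_2\,dy_1}{1+y_3}.\]
Then $|\beta|\le y_3^{-1/2}$, and $d\beta$ is $\frac12(y_3^{-3/2}+y_3^{-1/2})$ times the area form. Since $N$ is continuous and in $W^{1,2}_{loc}$, we have $dN^*\beta=N^*d\beta$ weakly. As $\det dN$ does not change sign,
\[ \frac1{2K}\int\zeta^2v^{-3/2}|dN|^2\,dA\le\left|\int\zeta^2N^*d\beta\right|\le2\int|\zeta|\,|d\zeta|\,v^{-1/2}|dN|\,dA .\]
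Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:area}
The immersion $X$ is proper, and $\area(\Sigma\cap Q)\le CR^2$ for every cube $Q$ of side $R$ with edges parallel to the axes.
\end{lemma}

\begin{proof}
Write $Q=S\times[h-R/2,h+R/2]$ and $Z=S\times\R$. Let $\widetilde u$ be $u-h$ truncated at $\pm R/2$. The vector field $(N_1,N_2)=-v\,Du$ on $\Omega$ has length at most $1$ and divergence $\tr dN$. If $\Omega'$ is a convex polygon compactly contained in $\Omega\cap S$, then its perimeter is at most $4R$, and integration by parts gives
\[ \int_{\Omega'}v\,Du\cdot D\widetilde u\,dx\le\frac R2\left(4R+2\int_{\Omega'}|dN|\,dx\right).\]
By Lemma \ref{lem:convex}, such polygons exhaust $\Omega\cap S$. Since $1/v\le1+v|Du|^2$, it follows that
\begin{equation}\label{eq:variation}
\area(\Sigma\cap Q)\le3R^2+R\int_{\Sigma\cap Z}v\,|dN|\,dA .
\end{equation}

We first obtain a rough bound. By Lemmas \ref{lem:harnack} and \ref{lem:energy}, for each $p\in\Sigma$,
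\[ \int_{B(p,1/2)}v\,|dN|\,dA\le Cv(p)\le C\int_{B(p,1/4)}v\,dA .\]
Sum this over a maximal $1/2$-separated subset of $\Sigma\cap Z$. Since $\Pi$ is injective, the integral in \eqref{eq:variation} is at most $C(R+1)^2$. Hence the supremum $\mathcal A(R)$ of $\area(\Sigma\cap Q)$ over all cubes of side $R$ is finite. Every ball $B(p,1/4)$ has area at least $c$, so the part of $\Sigma$ in any cube is intrinsically bounded. As $\Sigma$ is complete, $X$ is proper.

The rest of the proof uses only scale-invariant facts, so we may dilate and assume that $R=1$. Write $\mathcal A=\mathcal A(1)$. Divide $Z$ into unit cubes $Q_j$, let $3Q_j$ be the concentric cubes of side $3$, and set
\[ m_j=\int_{\Sigma\cap3Q_j}v\,dA .\]
Then $m_j\le27\mathcal A$ and, by injectivity, $\sum_jm_j\le27$. Let $\zeta_j:\R^3\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $Q_j$ and supported in $3Q_j$. By Lemma \ref{lem:energy} and the Cauchy--Schwarz inequality,
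\begin{equation}\label{eq:Ej}
\mathcal E_j:=\int\zeta_j^2v^{-3/2}|dN|^2\,dA\le C(\mathcal A m_j)^{1/2}.
\end{equation}
The function $\varphi=\zeta_jv^{5/4}$ has compact support in $\Omega$, and its planar gradient satisfies $|D\varphi|\,dx\le|d\varphi|\,dA$. The planar Sobolev inequality $\|\varphi\|_2\le\|D\varphi\|_1$ therefore gives
\[ \left(\int\zeta_j^2v^{7/2}\,dA\right)^{1/2}\le m_j+\frac54\int\zeta_jv^{1/4}|dN|\,dA\le m_j+\frac54(\mathcal E_jm_j)^{1/2}.\]
Combining this with \eqref{eq:Ej}, we obtain
\[ \int_{\Sigma\cap Q_j}v\,|dN|\,dA\le\mathcal E_j^{1/2}\left(\int\zeta_j^2v^{7/2}\,dA\right)^{1/2}\le\mathcal E_j^{1/2}m_j+\frac54\mathcal E_jm_j^{1/2}\le C\mathcal A^{1/2}m_j .\]
Now sum over $j$, substitute in \eqref{eq:variation} and take the supremum over $Q$. This yields $\mathcal A\le3+C\mathcal A^{1/2}$. Since $\mathcal A$ is finite, $\mathcal A\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:yosida}]
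For large $R$, let $\zeta$ be $2-\log|X|/\log R$ truncated to $[0,1]$. By Lemma \ref{lem:area}, it has compact support and $\int|d\zeta|^2\,dA\le C/\log R$. Letting $R\to\infty$ in Lemma \ref{lem:energy}, we find that $dN=0$. This contradicts the assumption that $\Sigma$ is non-planar.
\end{proof}

\section{Gauss maps omitting an open set}

We now turn to question (B).

\begin{theorem}\label{thm:example}
For every $K>1$ there is a complete, non-planar, smooth $K$-quasiminimal surface with bounded second fundamental form whose Gauss map omits a neighbourhood of $e_3$.
\end{theorem}

The surface will be a tree of minimal pieces, called junctions, whose normals lie near a bounded increasing sequence of latitudes. Junctions at consecutive latitudes are joined by strips. If the strips were minimal, the junctions would shrink along some branch of the tree and the surface would be incomplete. A small distortion across each strip is enough to prevent this. The use of universal covers of punctured spheres goes back to Voss \cite{Voss}, and the use of trees to build complete saddle surfaces goes back to Rozendorn \cite{Roz}.

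In this section, $C_0$ denotes absolute constants. We fix a transcendental number $\rho\in(1,6/5)$ and set
\[ \sigma=\rho^3,\qquad \epsilon=\sigma-1\in(0,1).\]
We will need $C_0\epsilon$ to be small in terms of $K$, and this is the only other condition on $\rho$. Constants denoted by $C_\rho$ depend only on $\rho$.

\subsection{Support functions}

Write $\omega=t+i\phi$ and $n=(\cos\phi,\sin\phi,\sinh t)$, and set $N=n/\cosh t$. The vectors $N_t,N_\phi$ are orthogonal and have length $1/\cosh t$. A smooth real function $f(t,\phi)$ determines a map $X$ into $\R^3$ by
\[ \langle X,n\rangle=f,\qquad\langle X,n_t\rangle=f_t,\qquad\langle X,n_\phi\rangle=f_\phi .\]
We call $f$ the {\it support function} of $X$. Differentiating these equations gives $\langle dX,n\rangle=0$. Since $n_{tt}=n_t\tanh t$ and $n_{\phi\phi}=-n+n_t\tanh t$, it also shows that the matrix of $dX$, with respect to $\partial_t,\partial_\phi$ and the unit vectors along $N_t,N_\phi$, is
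\[ W[f]=\begin{pmatrix} f_{tt}-f_t\tanh t & f_{t\phi}\\ f_{t\phi} & f_{\phi\phi}+f-f_t\tanh t\end{pmatrix}.\]
Where the eigenvalues $\lambda_1,\lambda_2$ of $W[f]$ are non-zero, $X$ is thus an immersion with Gauss map $N$ and principal curvatures $1/(\lambda_i\cosh t)$.

For real $m\ne0,\pm1$, let
\begin{equation}\label{eq:Fm}
F_m=\frac{e^{m\omega}}{2m}\left(\frac{e^t}{m+1}+\frac{e^{-t}}{m-1}\right).
\end{equation}
Then $\partial_tF_m=e^{m\omega}\cosh t/m$, and for $A\in\C$ a direct calculation gives
\begin{equation}\label{eq:WF}
W[\Re(AF_m)]=\cosh t\begin{pmatrix}\Re(Ae^{m\omega})&-\Im(Ae^{m\omega})\\-\Im(Ae^{m\omega})&-\Re(Ae^{m\omega})\end{pmatrix}.
\end{equation}
The eigenvalues of this matrix are $\pm|A|e^{mt}\cosh t$. For $m\geq1/2$, we will use the pointwise norm
\[ \|f\|_m=m^2|f|+m|Df|+|D^2f|,\]
which satisfies $|W[f]|\le C_0\|f\|_m$.

We also recall the Weierstrass representation \cite{O2}. Suppose that $\omega$ is a holomorphic function and $\eta$ is a nowhere zero holomorphic $1$-form on a simply connected Riemann surface. Then
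\begin{equation}\label{eq:weierstrass}
X=\Re\int(-\sinh\omega,\ i\cosh\omega,\ 1)\,\eta
\end{equation}
is a minimal immersion with Gauss map $N$ as above and metric $|\eta|\cosh t$. If $\eta=Ae^{m\omega}d\omega$, comparison with \eqref{eq:WF} shows that a translate of $X$ has support function $\Re(AF_m)$.

\subsection{Junctions}

We use two sets of real parameters:
\begin{align*}
\text{type I:}&& (a_1,a_2,a_3)&=\frac{2\,(1,1,-2)}{1+\sigma-2\rho}, &(\mu_1,\mu_2,\mu_3)&=\tfrac12(1,\sigma,\rho),\\
\text{type II:}&& (a_1,a_2,a_3)&=\frac{2\,(-1,-1,2)}{2\sigma-\rho-\sigma\rho}, &(\mu_1,\mu_2,\mu_3)&=\tfrac12(\rho,\sigma\rho,\sigma).
\end{align*}
The denominators equal $(\rho-1)(\rho^2+\rho-1)$ and $\rho(\rho-1)(1+\rho-\rho^2)$, so they are positive. For both types, $\sum a_i=0$ and $\sum a_i\mu_i=1$. Let $(z_1,z_2,z_3)=(-1,0,1)$, and on the universal cover $\widetilde P$ of $P=\overline\C\setminus\{z_1,z_2,z_3\}$ define
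\[ \omega_0=\sum_{i=1}^3a_i\log(z-z_i),\qquad\eta_0=\prod_{i=1}^3(z-z_i)^{a_i\mu_i-1}\,dz .\]
The two identities show that these are holomorphic over $\infty$ as well, and that $\eta_0$ has no zeros. Deck transformations add imaginary constants to $\omega_0$ and multiply $\eta_0$ by constants of modulus $1$.

A branch of $e^{\omega_0/a_i}$ is a local coordinate at $z_i$. For large $L$, the conditions $|e^{\omega_0/a_i}|<e^{-L/|a_i|}$ thus define three punctured disks about the $z_i$ with disjoint closures. We call the components of their preimages in $\widetilde P$ {\it cusps}, and the rest of $\widetilde P$ the {\it core}. The core covers a compact surface with boundary, and $|\Re\omega_0|\le L$ on it by the maximum principle. A cusp over $z_i$ is called {\it lower} if $a_i>0$ and {\it upper} if $a_i<0$. It is mapped conformally by $\omega_0$ onto $\{\Re\omega_0<-L\}$ or $\{\Re\omega_0>L\}$ respectively, and near its closure we have a convergent expansion
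\begin{equation}\label{eq:expansion}
\eta_0=\sum_{j=0}^\infty\gamma_j\,e^{(\mu_i+j/a_i)\omega_0}\,d\omega_0,\qquad\gamma_0\ne0 .
\end{equation}
The moduli $|\gamma_j|$ are the same for all cusps over $z_i$.

We record that no exponent will be resonant. For integers $j,k\geq0$, the number $\rho^k(\mu_i+j/a_i)$ is the value at $\rho$ of a polynomial with rational coefficients whose value at $1$ is $1/2$. Since $\rho$ is transcendental, this number is not $0$ or $\pm1$. It follows that only finitely many of these numbers lie in $[-2,2]$. Hence there exists $\delta\in(0,1)$, depending only on $\rho$, such that
\begin{equation}\label{eq:resonance}
\operatorname{dist}\big(\rho^k(\mu_i+j/a_i),\{0,1,-1\}\big)\geq\delta
\end{equation}
for both types and all $i,j,k$.

Fix $t_0$ with $e^{-2t_0}=\delta$. For a large constant $\Lambda$, to be chosen after $L$, let
\[ t_k=t_{k-1}+2\Lambda\rho^{-k}\quad\text{for }k\geq1,\qquad t_\infty=\lim_{k\to\infty}t_k<\infty .\]

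\begin{definition}
A {\it junction} of level $k\geq0$ and coefficient $\kappa\in\C\setminus\{0\}$ is a minimal immersion \eqref{eq:weierstrass} of $\widetilde P$, of either type, with
\[ \omega=t_k+\rho^{-k}\omega_0,\qquad\eta=\kappa\,\eta_0 .\]
A cusp over $z_i$ has {\it frequency} $m=\rho^k\mu_i$ and {\it amplitude} $A=\kappa\rho^k\gamma_0e^{-mt_k}$.
\end{definition}

At level $k$, the frequency of a lower cusp is $\rho^k/2$ or $\sigma\rho^k/2$, and both values occur in type I. The frequency of an upper cusp is $\rho^{k+1}/2$ or $\sigma\rho^{k+1}/2$, and both values occur in type II.

\begin{lemma}\label{lem:cusp}
We can choose $L$, depending only on $\rho$, so that the following holds for every cusp of every junction. After a translation, the support function on the cusp is $\Re(AF_m)+E$, where
\[ \|E\|_m\le\epsilon\,|A|\,e^{mt}\cosh t .\]
Moreover, $\|F_m\|_m\le C_0\,e^{mt}\cosh t$ for $t\geq t_0$.
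\end{lemma}

\begin{proof}
Set $m_j=\rho^k(\mu_i+j/a_i)$. By \eqref{eq:expansion}, we may take
\[ E=\Re\sum_{j\geq1}\kappa\rho^k\gamma_j\,e^{-m_jt_k}F_{m_j}.\]
By \eqref{eq:resonance}, the numbers $|m_j|$ and $|m_j\pm1|$ are comparable, with constants depending only on $\rho$. The case $k=0$ of \eqref{eq:resonance} also gives $m\le C_\rho|m_j|$. So \eqref{eq:Fm} implies that $\|F_{m_j}\|_m\le C_\rho e^{m_jt}\cosh t$. On the cusp, $(m_j-m)(t-t_k)\le-jL/|a_i|$, and therefore
\[ \|E\|_m\le C_\rho|A|\,e^{mt}\cosh t\sum_{j\geq1}|\gamma_j/\gamma_0|\,e^{-jL/|a_i|}.\]
The sum tends to $0$ as $L\to\infty$, which proves the first claim.

For the second, if $t\geq t_0$ then $e^{-t}/|m-1|\le3e^t/(m+1)$. This follows from \eqref{eq:resonance} when $m\le2$ and is immediate when $m>2$. Each differentiation multiplies a term of \eqref{eq:Fm} by a factor of modulus at most $m+1\le3m$, and the claim follows.
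\end{proof}

\subsection{Joining two junctions}

Consider a junction of level $k$ and coefficient $\kappa$, and one of its cusps, with frequency $m$ and amplitude $A$. Set $k'=k+1$ if the cusp is upper and $k'=k-1$ if it is lower, and suppose that $k'\geq0$. There is a junction of level $k'$, of type I or II respectively, with a cusp of the opposite kind and of the same frequency $m$. We choose its coefficient $\kappa'$ so that this cusp has amplitude
\begin{equation}\label{eq:gain}
A'=e^{\epsilon\Lambda}A .
\end{equation}

\begin{lemma}\label{lem:join}
Suppose that $\epsilon$ is small in terms of $K$, and that $\Lambda$ is large in terms of $\rho$. After a translation of the second junction, the two cusps can be replaced by a strip which joins the two cores smoothly and has the following properties.
\begin{enumerate}[(i)]
\item The strip is given by a support function $f$ on $J\times\R$, where $J$ is a closed interval between $t_k$ and $t_{k'}$.
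\item It is $K$-quasiminimal, and the eigenvalues of $W[f]$ have modulus at least $\frac12|A|e^{mt}$.
\item The coefficients satisfy $\log|\kappa'/\kappa|\geq(k'-k)(1+\epsilon/2)\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l=\max\{k,k'\}$ and take $\Lambda\geq3L$. In the coordinate $\omega$, the closures of the two cusps are half-planes which overlap in $J\times\R$, where
\[ J=[\,t_{l-1}+L\rho^{1-l},\ t_l-L\rho^{-l}\,].\]
The length of $J$ is at least $\Lambda\rho^{-l}\geq\Lambda/(2m)$. By Lemma \ref{lem:cusp}, we can choose the origin and translate the second junction so that the two support functions are $\Re(AF_m)+E_1$ and $\Re(A'F_m)+E_2$.

Divide $J$ into three equal parts, listed starting from the first core. Let $\chi_1:J\to[0,1]$ be smooth, equal to $1$ near the first core and supported in the first part. Define $\chi_2$ in the same way for the second core and the third part. Let $\psi:J\to[0,\epsilon\Lambda]$ be smooth, equal to $0$ on the first part and to $\epsilon\Lambda$ on the third. For large $\Lambda$, we can arrange that
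\[ |\chi_i^{(j)}|\le m^j\quad\text{and}\quad|\psi^{(j)}|\le C_0\epsilon m^j\qquad\text{for }i,j=1,2 .\]
Define
\[ f=e^{\psi(t)}\Re(AF_m)+\chi_1(t)E_1+\chi_2(t)E_2 .\]
By \eqref{eq:gain}, near each edge of the strip this is the support function of the adjacent junction. This proves (i). By the product rule and Lemma \ref{lem:cusp},
\[ \big|W[f]-e^{\psi}\,W[\Re(AF_m)]\big|\le C_0\epsilon\,\lambda,\qquad\text{where }\lambda=e^\psi|A|e^{mt}\cosh t .\]
By \eqref{eq:WF}, the eigenvalues of $W[f]$ are within $C_0\epsilon\lambda$ of $\lambda$ and $-\lambda$. So (ii) holds provided that $C_0\epsilon\le1/2$ and $(1+C_0\epsilon)/(1-C_0\epsilon)\le K$.

Finally, \eqref{eq:gain} and the definition of the amplitude give
\[ \log|\kappa'/\kappa|\geq\epsilon\Lambda+m(t_{k'}-t_k)-C_\rho .\]
Here $m|t_{k'}-t_k|$ is either $\Lambda$ or $(1+\epsilon)\Lambda$. The right-hand side is therefore at least $(1+\epsilon)\Lambda-C_\rho$ if $k'=k+1$, and at least $-\Lambda-C_\rho$ if $k'=k-1$. This gives (iii) once $\epsilon\Lambda\geq2C_\rho$.
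\end{proof}

\subsection{The tree of junctions}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Start with a junction of level $0$ and coefficient $1$. Apply Lemma \ref{lem:join} at each of its upper cusps, attaching a separate new junction each time. Repeat this at every unused cusp of every new junction, and continue inductively. The only exceptions are the lower cusps of level $0$, which we keep and call {\it ends}. The result is a smooth, connected, non-planar $K$-quasiminimal surface $\Sigma$. It is a countable union of cores, strips and ends, glued along lines in the pattern of a tree.

On a core of level $k$, we have $t\le t_k+L\rho^{-k}<t_{k+1}$. Hence $t<t_\infty$ on all of $\Sigma$, and so
\[ \langle N,e_3\rangle=\tanh t<\tanh t_\infty<1 .\]
By Lemma \ref{lem:join}(iii) and induction along the tree, the coefficient of every junction of level $k$ satisfies
\begin{equation}\label{eq:size}
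\log|\kappa|\geq k(1+\epsilon/2)\Lambda\geq0 .
\end{equation}

It follows that the metric on each core is at least $|\eta_0|$. The principal curvatures there have modulus at most $|d\omega_0|/|\eta_0|$, which is bounded because the core covers a compact set. On a strip, $|A|e^{mt}\geq|\gamma_0|e^{-2\Lambda}$. On an end, $0<m\le\sigma/2<1$, so that $e^{mt}\cosh t\geq1/2$ and $|A|\geq|\gamma_0|e^{-t_0}$. By Lemma \ref{lem:join}(ii), Lemma \ref{lem:cusp} and \eqref{eq:WF}, the eigenvalues of $W[f]$ are therefore bounded away from $0$, uniformly over all strips and ends. On these pieces, the curvature is thus bounded and the metric is at least a fixed multiple of $|d\omega|$.

It remains to prove that $\Sigma$ is complete. For each piece, there is a radius $r>0$ such that every closed ball of radius $r$ centred in that piece is compact. For a core, this holds because a slightly larger piece is a Riemannian cover of a compact surface with boundary. For a strip or an end, it follows from the lower bound on the metric, which persists in a slightly wider strip or half-plane.

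Next, there exists $d_0>0$ such that distinct boundary lines of a core are at distance at least $d_0$ in the metric $|\eta_0|$, and hence, by \eqref{eq:size}, in the metric of the core. Since the pieces form a tree, a path which leaves a core can return only through the same line. So a path of length less than $d_0$ meets at most one boundary line of each core, and lies in at most three pieces. Any path of finite length therefore eventually stays in three pieces, and then in a compact ball. Thus $\Sigma$ is complete.
\end{proof}

\section{The size of the omitted set}

The cap omitted in Theorem \ref{thm:example} depends on $K$. This cannot be avoided, as one more application of rescaling shows.

\begin{proposition}\label{prop:five}
Given five distinct points of $S^2$, there exists $K>1$ such that every complete $K$-quasiminimal surface whose Gauss map omits these points is a plane.
\end{proposition}

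\begin{proof}
Otherwise there are complete non-planar $K_j$-quasiminimal surfaces omitting the five points, with $K_j\to1$. Choose a point $p_j$ in each. Then $r(p_j)$ is finite, and Theorem \ref{thm:rescale} applies with $R_j=jr(p_j)$. It gives a complete non-planar $1$-quasiminimal surface which omits the five points. Its graph charts are $C^1$ weak solutions of the minimal surface equation, and so they are smooth. This contradicts Fujimoto's Theorem \cite{Fujimoto}.
\end{proof}

For $K>1$, let $\Theta(K)$ be the supremum of the spherical radii of the caps that are omitted by the Gauss map of some complete non-planar $K$-quasiminimal surface.

\begin{theorem}\label{thm:caps}
We have $0<\Theta(K)<\pi/2$ for every $K>1$. Moreover,
\[ \lim_{K\to1}\Theta(K)=0\qquad\text{and}\qquad\lim_{K\to\infty}\Theta(K)=\frac\pi2 .\]
\end{theorem}

\begin{proof}
The two inequalities follow from Theorems \ref{thm:example} and \ref{thm:hemisphere}. The first limit follows from Proposition \ref{prop:five}, since we may rotate any omitted cap so that it is centred at $e_3$.

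For the second limit, take the surface of Theorem \ref{thm:example} with $K=2$ and apply the map $(x_1,x_2,x_3)\mapsto(x_1,x_2,Mx_3)$, where $M>1$. Lengths change by a factor between $1$ and $M$, and the second fundamental form is multiplied by a positive function. The image is therefore complete and $2M^2$-quasiminimal. Its normal is a positive multiple of $(\cos\phi,\sin\phi,M^{-1}\sinh t)$, so the third coordinate of the unit normal is at most $M^{-1}\sinh t_\infty$. Now let $M\to\infty$.
\end{proof}

\begin{remark}
The surfaces constructed above are immersed, and we make no claim about question (B) for embedded surfaces. We also do not know the value of $\Theta(K)$ for any $K>1$.
\end{remark}

\end{document}
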